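# The optimal one-bit receiver for zero-delay transmission of a Gaussian sample

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Gaussian sample is sent over one use of a power-limited Gaussian channel whose output is quantized to one bit. Varasteh, Rassouli, Simeone and Gündüz found the encoder that minimizes mean squared error when the quantizer is fixed to be the sign function. They left the joint optimization of encoder and quantizer open. We solve the joint one-bit problem at every SNR of at least −100 dB: their scheme is the unique optimum over all encoders and all one-bit quantizers. We also show that their scheme is not optimal at any SNR below −200 dB, and we find the first two terms of the optimal reduction in distortion as the SNR tends to zero.

## 1. The problem and the result

Let $V$ and $W$ be standard normal. An encoder, possibly randomized, produces $X$ from $V$, with $EX^2\le P$ and $(V,X)$ independent of $W$. Other variances reduce to this case by scaling, so $P$ is the SNR. A quantizer maps $X+W$ to $S\in\{\pm1\}$ by an arbitrary Borel rule. The best decoder, $E[V\mid S]$, has mean squared error $1-G$, where
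$$G=\frac{(E[VS])^2}{1-(ES)^2},$$
and $G=0$ if $S$ is constant. Let $G^*(P)$ be the supremum of $G$ over all encoders and quantizers.

Write $\varphi,\Phi,Q$ for the standard normal density, distribution function and tail, and put $\psi=2\Phi-1$. Define the odd function $f_P$ by
$$f_P(v)\,e^{f_P(v)^2/2}=\frac{v}{\sqrt{2\pi}\,\lambda},$$
where $\lambda>0$ is fixed by $Ef_P(V)^2=P$. The *sign scheme* is $X=f_P(V)$, $S=\operatorname{sgn}(X+W)$. It achieves $G=A(P)^2$, where $A(P)=E[V\psi(f_P(V))]$.

### Previous results

- Without a quantizer, the least mean squared error is $1/(1+P)$ [5]. Hence $G^*(P)\le P/(1+P)$.
- With the quantizer fixed to be the sign function, $f_P$ was shown to be optimal among symmetric encoders in [2]. The main result of [1], Proposition III.1, states that it is optimal among all encoders. Joint optimization with the quantizer is listed as open in the conclusion of [1]. The sequel [3] also fixes the sign quantizer.
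- For channel capacity, Koch and Lapidoth [4] proved that some threshold quantizer is optimal. They also proved that large thresholds with on–off signalling remove the factor $2/\pi$ lost by the sign quantizer at low SNR. They do not determine the optimal threshold at a given SNR, and their results concern long codes.

To my knowledge, $G^*(P)$ was not known for any $P>0$, and its slope at zero was only known to lie between $2/\pi$ and $1$.

### New result

**Theorem.**

**(a)** If $P\ge10^{-10}$, then $G^*(P)=A(P)^2$. The sign scheme is the only optimal system, up to null sets and the signs of $X$ and $S$.

**(b)** If $0<P\le10^{-20}$, then $G^*(P)>A(P)^2$.

**(c)** As $P\to0$,
$$G^*(P)=P\left(1-(1+o(1))\sqrt{\frac{2\ln\ln(1/P)}{\ln(1/P)}}\right),$$
whereas $A(P)^2\le2P/\pi$.

Part (b) shows that (a) needs some lower bound on $P$. I do not determine where the sign scheme stops being optimal between $10^{-20}$ and $10^{-10}$.

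The proof does not rely on [1]. This matters because the argument for oddness in [1] computes $E[V\hat V\mid W]$ using a decoder that knows $W$. Proposition 3 below, together with (a), recovers the fixed-quantizer result for every $P$, since the sign quantizer has $|ES|\le\sqrt{2P/\pi}$.

The main step splits the source into two-point sources that all give the same output distribution. This is the two-value disintegration studied by Pinelis [6], applied to $E[S\mid V]-ES$. We then prove an inequality for each pair (Section 3) and an inequality for summing over pairs (Section 4). Both are tight for the sign scheme. Very biased outputs are treated separately in Section 5.

All decimals below are rounded values of explicit functions at stated points, or roots of explicit monotone functions.

## 2. Preliminaries

### The sign scheme

Fix $P$ and its $\lambda$, and let $H(v)=\max_z\,[v\psi(z)-\lambda z^2]$. The unique maximizer is $z=f_P(v)$. Therefore
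$$A(P)=EH(|V|)+\lambda P=\max\{E[V\psi(f(V))]:Ef(V)^2\le P\}.\tag{1}$$
Concavity of $\psi$ on $[0,\infty)$ has two consequences.

- $A$ is a concave nondecreasing function of $\sqrt P$, so $A(P)^2/P$ is nonincreasing.
- $H$, which is increasing on $[0,\infty)$, satisfies $H(\epsilon v)\ge\epsilon^2H(v)$ for $0\le\epsilon\le1$.

For $f(v)=k\max(-\rho,\min(v,\rho))$, integration by parts gives
$$E[V\psi(f(V))]=\sqrt{\frac2\pi}\,\frac{k}{\sqrt{1+k^2}}\,\psi\big(\rho\sqrt{1+k^2}\big).$$
Take first $(k,\rho)=(\sqrt P,\infty)$, and then $(k,\rho)=(0.75,1.3)$, whose power is below $0.3871$. Using also $|\psi(z)|\le\sqrt{2/\pi}\,|z|$, we get
$$\frac2\pi\frac P{1+P}\le A(P)^2\le\frac2\pi P,\qquad A(0.3871)^2\ge0.1839.\tag{2}$$

### Reduction to monotone maps

If $|h|\le1$ and $Eh(W)=\psi(\tau)$, then
$$|E[Wh(W)]|\le2\varphi(\tau).\tag{3}$$
Indeed, $E[Wh(W)]\le E|W+\tau|-\tau\psi(\tau)=2\varphi(\tau)$, and the same holds for $h(-W)$.

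For a nondecreasing function $g$, put
$$m=E\psi(g(V)),\qquad B=E[V\psi(g(V))],\qquad G(g)=\frac{B^2}{1-m^2}.$$

**Lemma 1.** For every system with $G>0$ there is a nonconstant nondecreasing $g$ with $\operatorname{Var}g(V)\le P$, $|m|=|ES|$ and $G\le G(g)$. If $G=G(g)$ and $g=f_P$ a.e., the system is the sign scheme up to signs.

*Proof.* Label the outputs so that $E[VS]>0$. Write $S=\gamma(X+W)$ and define $T$ by $\psi(T(x))=E\gamma(x+W)$. Then $2\varphi(T(x))T'(x)=E[W\gamma(x+W)]$, so $|T'|\le1$ by (3). Thus $\operatorname{Var}T(X)\le\operatorname{Var}X\le P$.

Let $g$ be nondecreasing, with $g(V)$ distributed as $T(X)$. The rearrangement inequality gives $E[VS]=E[V\psi(T(X))]\le B$, with equality only if $T(X)=g(V)$ a.s.

In the stated equality case, $\operatorname{Var}T(X)=\operatorname{Var}X=EX^2$. So $EX=0$, and $T$ is an isometry on the support of $X$. Hence $X=\pm f_P(V)$, which has full support, and $T(x)=\pm x$. Gaussian convolution is injective, so $\gamma=\pm\operatorname{sgn}$ a.e. ∎

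### Two facts about $\psi$

We use a classical identity (see [7]), which can be checked by differentiation:
$$N(x):=1-\psi(x)^2=\frac4\pi\int_0^1\frac{e^{-x^2(1+z^2)/2}}{1+z^2}\,dz.$$
It shows that $\ln N$ is convex in $x^2$, with value $0$ and slope $-2/\pi$ at the origin. Hence
$$N(ux)\le N(x)^{u^2}\qquad(0\le u\le1),\tag{4}$$
and $N(x)e^{2x^2/\pi}$ is nondecreasing in $|x|$.

Put $\alpha(x)=\arcsin\psi(x)$ and $\kappa=\pi/2-1$. Since $\alpha'/\cos^\kappa\alpha=2\varphi N^{-\pi/4}$,
$$\alpha'(x)/\cos^\kappa\alpha(x)\ \text{ is nonincreasing in }|x|.\tag{5}$$
In particular, $\alpha'$ is nonincreasing in $|x|$.

## 3. A two-point inequality

Consider two inputs $t\pm a$, with $a>0$, having probabilities $(1\pm\theta)/2$, with $|\theta|<1$. Put
$$\sigma=\sqrt{1-\theta^2},\qquad u=\sigma^{2/3},\qquad \beta=\frac{\psi(t+a)-\psi(t-a)}2,$$
$$m=\frac{\psi(t+a)+\psi(t-a)}2+\theta\beta,\qquad r=\frac{\sigma^2\beta^2}{1-m^2}.$$
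Thus $r$ is the squared correlation between the input and the sign of the channel output.

**Lemma 2.** If $|m|\le0.88$, then $ur\le\psi(ua)^2$. Equality requires $\theta=t=0$.

*Proof.* Write $\alpha(t\pm a)=\delta\pm\omega$, $d=\tan\delta$ and $\Psi=\psi(a)^2$.

**Step 1: the effect of the offset $t$.** We claim that
$$\Psi\ge(1+d^2)^\kappa\sin^2\omega.\tag{6}$$
By symmetry take $t\ge0$, and differentiate in $t$ with $a$ fixed. Put $z=\tan\delta\tan\omega\in[0,1)$. By (5) and the convexity of $\operatorname{artanh}$ on $[0,1)$,
$$\frac{\delta'+\omega'}{\delta'-\omega'}\le\left(\frac{\cos(\delta+\omega)}{\cos(\delta-\omega)}\right)^\kappa=\left(\frac{1-z}{1+z}\right)^\kappa\le\frac{1-\kappa z}{1+\kappa z}.$$
So $\omega'\le-\kappa z\delta'$, which says that $\sin\omega/\cos^\kappa\delta$ is nonincreasing in $t$. At $t=0$ it equals $\psi(a)$. This proves (6).

**Step 2: an algebraic constraint.** Define $k$ by $\sigma k=\theta\cos\omega-d\sin\omega$. We have $\beta=\cos\delta\sin\omega$ and $m=\cos\delta\,(d\cos\omega+\theta\sin\omega)$. It follows that
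$$1-m^2=\sigma^2(1+k^2)\cos^2\delta,\qquad r=\frac{\sin^2\omega}{1+k^2}.$$
By (6), the ratio $y=r/\Psi$ satisfies
$$y\le(1+d^2)^{-\kappa}(1+k^2)^{-1}.\tag{7}$$
This proves the lemma when $\theta=0$, including the equality statement.

Now let $\theta\ne0$. Then $(d,k)\ne(0,0)$, so $r<y<1$. Write $y=r+(1-r)\zeta$ with $0<\zeta<1$. Put $q=1/\kappa=1.7519\ldots$ and
$$F(r,\zeta)=\zeta\,\frac{1-r\,(r+(1-r)\zeta)^{-q}}{1-r}.$$
We claim that
$$F(r,\zeta)\le\sigma^2.\tag{8}$$
To see this, put
$$z_1=d\sqrt{\frac r{1-r}},\quad z_2=\frac k{\sqrt{(1+k^2)(1-r)}},\quad c_1=\frac{r(y^{-q}-1)}{1-r},\quad c_2=\frac{1-y}{1-r}.$$
Then $c_1>0$, $0<c_2<1$ and $F=(1-c_1)(1-c_2)$. The definition of $k$ gives
$$\theta^2(\cos^2\omega+k^2)=d^2\sin^2\omega+2\sigma kd\sin\omega+k^2,$$
that is, $\theta^2=z_1^2+2\sigma z_1z_2+z_2^2$.

Inequality (7) reads $1+d^2\le\big[(1-(1-r)z_2^2)/y\big]^q$, and it forces $z_2^2\le c_2$. The right side is convex in $z_2^2$. Bounding it by its chord on $[0,c_2]$ gives $z_1^2/c_1+z_2^2/c_2\le1$. Therefore
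$$(\theta^2/c_1-1)z_1^2-2\sigma z_1z_2+(\theta^2/c_2-1)z_2^2\le0.$$
If $F>\sigma^2$, then $\theta^2>1-F\ge\max(c_1,c_2)$, and this quadratic form has determinant $\theta^2(F-\sigma^2)/(c_1c_2)>0$. It is then positive definite, although $(z_1,z_2)\ne(0,0)$. This contradiction proves (8).

**Step 3: a check at one value of $u$.** Put $u_0=\sqrt{2/7}$, so that $u_0^3<0.153$, and define
$$w(r,u)=\frac{r}{(1-r)\big[(1-ur)^{-1/u^2}-1\big]}.$$
We claim that for every $r\in(0,1)$ there is $\zeta_0\in[\frac12,1)$ with
$$w(r,u_0)\ge\zeta_0,\qquad F(r,\zeta_0)>u_0^3.\tag{9}$$

The binomial series gives $1/w(r,u_0)=(1-r)\sum_{j\ge0}b_jr^j$, where $b_j>0$ and $b_j/b_{j-1}=u_0(j+\frac72)/(j+1)$. This ratio is less than $1$ for $j\ge2$, so $1/w$ is concave in $r$. Its values at $r=0.3,\,0.4,\,0.5$ are $1.9684,\,1.9813,\,1.9695$. Hence $w>\frac12$ everywhere, and $w$ increases on $[0.5,1)$.

For fixed $\zeta\in[\frac12,1)$, the function $F$ decreases in $r$. Indeed, with $y=r+(1-r)\zeta$,
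$$F=\zeta\Big[1-(1-\zeta)\cdot ry^{-q}\cdot\frac{1-y^q}{1-y}\Big],$$
and the last two factors increase in $r$.

So on each interval below it suffices to evaluate $F$ at the right endpoint, using the limit at $r=1$. For all intervals after the first, it suffices to evaluate $w$ at the left endpoint. This proves (9).

| $r$ | $(0,.55]$ | $[.55,.6]$ | $[.6,.65]$ | $[.65,.7]$ | $[.7,.8]$ | $[.8,1)$ |
|---|---|---|---|---|---|---|
| $\zeta_0$ | .500 | .513 | .522 | .537 | .561 | .661 |
| $F(r,\zeta_0)\ge$ | .155 | .157 | .155 | .161 | .168 | .268 |

**Step 4: the case $u_0\le u<1$.** This step does not use the bound on $m$. Write $u=u_0^\tau$ with $0<\tau\le1$. The function
$$(1-ur)^{-1/u^2}-1=\exp\Big(\sum_{j\ge1}u^{j-2}r^j/j\Big)-1$$
is a sum of powers of $u$ with nonnegative coefficients, so it is log-convex in $\ln u$. Since $w(r,1)=1$, we get $w(r,u)\ge\zeta_0^\tau$.

On $\zeta_0\le\zeta\le1$, the function $F$ is positive and
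$$\frac{\partial\ln F}{\partial\ln\zeta}=1+\frac{qr}{y}\cdot\frac{y-r}{y^q-r}>0.$$
This derivative decreases in $y$, because $qy^{q-1}(y-r)\ge y^q-r$. So $\ln F$ is increasing and concave in $\ln\zeta$, and $F(r,1)=1$. If $\zeta\ge w(r,u)$, it would follow that
$$F(r,\zeta)\ge F(r,\zeta_0^\tau)\ge F(r,\zeta_0)^\tau>u^3=\sigma^2,$$
contrary to (8). Thus $\zeta<w(r,u)$.

Since $\zeta=r(1-\Psi)/((1-r)\Psi)$, this says that $(1-\Psi)^{u^2}<1-ur$. Now (4) gives $ur<\psi(ua)^2$.

**Step 5: the case $u<u_0$.** By symmetry assume $\theta>\theta_0:=\sqrt{1-u_0^3}$. Keep $t$ and $a$ fixed, and lower $\theta$ to $\theta_0$. Along the way $m\le0.88$, so
$$\frac{d}{d\theta}\ln\frac ru=\frac{2m\beta}{1-m^2}-\frac43\frac\theta{1-\theta^2}<7.81-8.03<0.$$
Let $r_0$ be the value of $r$ at $\theta_0$. By Step 4 and concavity of $\psi$,
$$\frac ru\le\frac{r_0}{u_0}<\frac{\psi(u_0a)^2}{u_0^2}\le\frac{\psi(ua)^2}{u^2}.\qquad∎$$

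## 4. Outputs that are not very biased

**Proposition 3.** Let $P>0$, and let $g$ be nondecreasing with $\operatorname{Var}g(V)\le P$ and $|m|\le0.88$. Then $G(g)\le A(P)^2$, with equality only if $g=f_P$ a.e.

*Proof.* We may assume that $h=\psi\circ g$ is nonconstant.

**Pairing the source values.** Choose $v_-\le v_+$ so that $h<m$ below $v_-$, $h=m$ between them, and $h>m$ above $v_+$. For $0<\xi<E(h(V)-m)_+$, define $x(\xi)>v_+$ and $y(\xi)<v_-$ by
$$\int_{v_+}^{x}(h-m)\varphi=\xi=\int_y^{v_-}(m-h)\varphi.$$
Both functions are locally Lipschitz. The first increases to $\infty$ and the second decreases to $-\infty$. Define a measure $\nu$ and weights $\pi_\pm=(1\pm\theta)/2$ by
$$\pi_+\,d\nu=\varphi(x)x'\,d\xi=\frac{d\xi}{h(x)-m},\qquad \pi_-\,d\nu=\varphi(y)|y'|\,d\xi=\frac{d\xi}{m-h(y)}.$$
Outside $[v_-,v_+]$, the law of $V$ is the $\nu$-mixture of the two-point laws that put mass $\pi_+$ at $x$ and $\pi_-$ at $y$. Every pair satisfies $\pi_+h(x)+\pi_-h(y)=m$.

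Write $x=c+R$, $y=c-R$, $g(x)=t+a$ and $g(y)=t-a$, and use the notation of Section 3 for each pair. Then
$$B=E[V(h(V)-m)]=\int R\sigma^2\beta\,d\nu,\qquad P\ge\int\sigma^2a^2\,d\nu.$$
The second relation holds because $\sigma^2a^2$ is the variance of $g$ within the pair. Lemma 2, the definition of $H$, and $u^3=\sigma^2$ give
$$\begin{aligned}\sqrt{G(g)}=\int Ru\sqrt{ur}\,d\nu&\le\int uR\,\psi(ua)\,d\nu\\&\le\int u\,[H(R)+\lambda u^2a^2]\,d\nu\le\int\sigma^{2/3}H(R)\,d\nu+\lambda P.\end{aligned}\tag{10}$$
By (1), it remains to show that $\int\sigma^{2/3}H(R)\,d\nu\le EH(|V|)$. We combine two comparisons with $|V|$.

**First comparison.** Since $\varphi(x)\varphi(y)=\varphi(R)^2e^{-c^2}$ and $\sqrt{x'|y'|}\le R'$,
$$\sigma\,d\nu=2\sqrt{\varphi(x)\varphi(y)x'|y'|}\,d\xi\le2\varphi(R)e^{-c^2/2}R'\,d\xi.$$
Therefore
$$\int\sigma e^{c^2/2}H(R)\,d\nu\le EH(|V|).\tag{11}$$

**Second comparison.** Define $\tilde R$ by $\psi(\tilde R)=\Phi(x)-\Phi(y)$. Then $d\nu=2\varphi(\tilde R)\,d\tilde R$.

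We have $\tilde R\ge Re^{-c^2/2}$. To see this, fix $\rho>0$ and set $R=\rho e^{c^2/2}$. The function $\Phi(c+R)-\Phi(c-R)$ is even in $c$ and equals $\psi(\rho)$ at $c=0$. For $c\ge0$ its derivative is
$$2\varphi(R)e^{-c^2/2}\,[cR\cosh(cR)-\sinh(cR)]\ge0.$$

Hence $H(\tilde R)\ge e^{-c^2}H(R)$, and
$$\int e^{-c^2}H(R)\,d\nu\le EH(|V|).\tag{12}$$

The weighted arithmetic–geometric mean inequality gives
$$\sigma^{2/3}\le\tfrac23\,\sigma e^{c^2/2}+\tfrac13\,e^{-c^2}.\tag{13}$$
Together, (10)–(13) prove that $G(g)\le A(P)^2$.

**Equality.** Lemma 2 forces $\theta=t=0$ for $\nu$-almost every pair. Then (13) forces $c=0$, (10) forces $a=f_P(R)$, and (11) forces $v_-=v_+$. So $g=f_P$ a.e. ∎

## 5. Very biased outputs

In this section $g$ is nonconstant and nondecreasing, with $\operatorname{Var}g(V)\le P$ and $|m|>0.88$. Replacing $g(v)$ by $-g(-v)$ if necessary, we have $p:=E\Phi(g(V))<0.06$. Put $C=E[V\Phi(g(V))]>0$, so that
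$$G:=G(g)=\frac{C^2}{p(1-p)}.$$

**Proposition 4.** If $P\ge10^{-10}$, then $G<A(P)^2$.

### 5.1 The case $P\ge0.3871$

By (3), $G\le\alpha'(\tau)^2$, where $Q(\tau)=p$. By (5) this bound increases with $p$. It is below $0.252$ at $p=0.06$ and below $0.160$ at $p=0.03$. By (2), $A(2/3)^2>0.254$ and $A(0.3871)^2\ge0.1839$. So only the rectangle
$$0.03\le p\le0.06,\qquad0.3871\le P\le\tfrac23$$
remains.

Let $U_+=(V-1)_+$ and $U_-=(1-V)_+$. Their means are $\mu_+=\varphi(1)-Q(1)$ and $\mu_-=1+\mu_+$. For $z\ge z'$,
$$\mu_+\Phi(z)-\mu_-\Phi(z')-0.0183\,(z-z')\le0.\tag{14}$$
Indeed, the left side is negative on the diagonal and has nonpositive upper limit at infinity. A positive supremum would be attained at an interior local maximum. There $\mu_+\varphi(z)=\mu_-\varphi(z')=0.0183$ and $z>0>z'$. This gives $z=1.0925\ldots$ and $z'=-2.5147\ldots$, where the value is below $-0.0005$.

Let $V_\pm$ have density $U_\pm/\mu_\pm$ with respect to the law of $V$. Apply (14) to $z=g(V_+)$ and $z'=g(V_-)$, and take expectations:
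$$C-p\le0.0183\,E\Big[g(V)\Big(\frac{U_+}{\mu_+}-\frac{U_-}{\mu_-}\Big)\Big].$$
The factor in parentheses has mean zero. Its variance is below $12.5$, since $EU_+^2=2Q(1)-\varphi(1)$ and $EU_-^2=2-EU_+^2$. By Cauchy–Schwarz, $C\le p+0.065\sqrt P$.

The function $\sqrt{p(1-p)}\,A(P)-p-0.065\sqrt P$ is separately concave in $p$ and in $\sqrt P$. By (2) it is positive at the four corners:

| $(p,P)$ | $(.03,.3871)$ | $(.06,.3871)$ | $(.03,2/3)$ | $(.06,2/3)$ |
|---|---|---|---|---|
| $p+.065\sqrt P\le$ | .0705 | .1005 | .0831 | .1131 |
| $\sqrt{p(1-p)}\,A(P)\ge$ | .0731 | .1018 | .0860 | .1198 |

It is therefore positive on the rectangle, and $G<A(P)^2$.

### 5.2 A bound by reflection

For $s>0$ define
$$J(s)=\sup_{x_1<x_2}\frac{4s\,[Q(x_1)-e^{2s}Q(x_2)]}{(x_2-x_1)^2},\qquad\Upsilon(s)=(1+e^{-2s})J(s).$$
Also put $K(x)=\int_x^\infty z^2\varphi(z)\,dz=x\varphi(x)+Q(x)$.

**Lemma 5.** The function $\Upsilon$ is continuous and less than $1$, and $1-\Upsilon(s)\sim\sqrt{(\ln s)/s}$ as $s\to\infty$. Moreover, $\Upsilon(s)$ is less than $0.44,\ 0.49,\ 0.58,\ 0.634$ for $s$ at most $2.172,\ 3.852,\ 8.72,\ 15.23$, respectively.

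*Proof.* Write $x_1=t-a$ and $x_2=t+a$. For fixed $a$, the bracket is largest at $t=s/a$. Its maximum $D(a)$ satisfies $D'(a)=2\varphi(x_1)$, and $D(a)/a^2$ tends to $0$ as $a\to0$ and as $a\to\infty$. So the supremum is attained at a point where $D(a)=a\varphi(x_1)$.

Let $M(x)=Q(x)/\varphi(x)=\int_0^\infty e^{-xz-z^2/2}dz$ and $\chi(x)=M(x)+x/2$. Since $D=\varphi(x_1)[M(x_1)-M(x_2)]$, the maximizer satisfies
$$\chi(x_1)=\chi(x_2),\qquad s=at,\qquad J=t\varphi(x_1)=K(x_1)-\varphi(x_1)M(x_2).\tag{15}$$

The function $\chi$ has $\chi''>0>\chi'''$, tends to $\infty$ at both ends, and has a positive minimizer. So the first equation in (15) defines one smooth curve, parametrized by $x_2$. On $[x_1,x_2]$, the function $\chi'$ is strictly concave with integral zero. Hence $\chi'(x_1)+\chi'(x_2)<0$, and $-1<dx_1/dx_2<0$. Thus $a$, $t$ and $s$ increase along the curve. So does $J$: use its first expression in (15) when $x_1\ge0$, and its second when $x_1\le0$.

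The following points lie on the curve, with $x_1$ given to within $10^{-4}$.

| $x_2$ | 1.35 | 1.7 | 2.1 | 2.6 | 3 | 4 | 6 | 7.9 |
|---|---|---|---|---|---|---|---|---|
| $x_1$ | .0569 | −.1214 | −.2856 | −.4497 | −.5577 | −.7676 | −1.0446 | −1.2193 |
| $s\ge$ | .454 | .718 | 1.082 | 1.639 | 2.172 | 3.852 | 8.72 | 15.23 |
| $J\le$ | .281 | .313 | .348 | .388 | .418 | .481 | .573 | .6338 |

Before the first column $t<0.704$, so
$$\Upsilon=2t\varphi(t)e^{-a^2/2}\cosh(at)\le2t\varphi(t)<0.44.$$
Between consecutive columns, $\Upsilon\le(1+e^{-2s_{\rm left}})J_{\rm right}$. This gives the four stated bounds.

For $s\ge15.23$ we have $x_1<-1$ and $t<\sqrt s$. Hence
$$1-J\ge K(|x_1|)\ge\varphi(x_1)=J/t>Je^{-2s},$$
so $\Upsilon<1$.

As $s\to\infty$, we have $x_2\to\infty$, $x_1\to-\infty$ and $J\to1$. Thus $\varphi(x_1)\sim1/t$, $|x_1|\sim\sqrt{2\ln t}$ and $s\sim t^2$. By (15), $1-J\sim|x_1|\varphi(x_1)\sim\sqrt{(\ln s)/s}$, and the same holds for $1-\Upsilon$. ∎

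Now put $b=C/(2p)$. For $R>0$ let $s=bR$, $g_\pm=g(b\pm R)$ and $D_R=\Phi(g_+)-e^{2s}\Phi(g_-)$. Since $\varphi(b-R)=e^{2s}\varphi(b+R)$,
$$(1-p)G=4pb^2=4b\,E[(V-b)\Phi(g(V))]=\int_0^\infty4sD_R\,\varphi(b+R)\,dR.\tag{16}$$
Conditioning on $|V-b|$ gives
$$P\ge\int_0^\infty\frac{(g_+-g_-)^2}{1+e^{-2s}}\,\varphi(b+R)\,dR.$$
We have both $4sD_R\le J(s)(g_+-g_-)^2$ and $D_R\le1$. Given $\ell>0$, apply the first bound to the fraction $\min(1,\ell/\Upsilon(s))$ of the integrand in (16), and the second to the rest. This yields
$$(1-p)G\le\ell P+\int_0^\infty4s\Big(1-\frac\ell{\Upsilon(s)}\Big)_+\varphi(b+R)\,dR.\tag{17}$$
Since $4s\le(b+R)^2$, for any $s_0>0$ we also have
$$\int_{s>s_0}4s\,\varphi(b+R)\,dR\le K(b+s_0/b)\le K(2\sqrt{s_0}).\tag{18}$$
Lemma 5 now gives three bounds:
$$(1-p)G\le0.44P+\tfrac5{49}K(2.947)+\tfrac7{29}K(3.92)+K(5.9)<0.44P+0.002,\tag{19}$$
$$(1-p)G\le0.58P+K(b+8.72/b)<0.58P+7\cdot10^{-8},\tag{20}$$
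$$(1-p)G\le0.634P+K(7.8)<0.634P+2\cdot10^{-13}.\tag{21}$$

### 5.3 The case $10^{-10}\le P\le0.3871$

We use $1-p>0.94$ and (2).

- **$0.33\le P\le0.3871$.** Monotonicity of $A(P)^2/P$ gives $0.94A(P)^2\ge0.4465P>0.44P+0.002$. Apply (19).
- **$0.02\le P\le0.33$.** The concave function $0.94\cdot\frac2\pi\frac P{1+P}-0.44P$ exceeds $0.0029$ at both endpoints. Apply (19).
- **$10^{-4}\le P\le0.02$.** Here $0.94A(P)^2\ge0.586P$. Apply (20).
- **$10^{-10}\le P\le10^{-4}$ and $b\le1$.** The same argument applies, because $K(b+8.72/b)\le K(9.72)<10^{-19}$.
- **$10^{-10}\le P\le10^{-4}$ and $b>1$.** By (16) and (21), $4p<(1-p)G<0.636P$. Hence $G<0.636P/(1-P)<\frac2\pi\frac P{1+P}$.

This proves Proposition 4. ∎

## 6. Proof of the theorem

**Part (a)** follows from Lemma 1 and Propositions 3 and 4.

**An on–off scheme.** We adapt the signalling of [4], letting the upper tail of the source trigger the pulse. For $v,\eta>0$, send $X=(v+0.4+\eta)\mathbf 1\{V>v\}$, and use the threshold $v+0.4$. The power is $P=(v+0.4+\eta)^2Q(v)$.

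Since $\varphi(v)\ge vQ(v)$ and $Q(v+0.4)\le e^{-0.4v}Q(v)$,
$$E[V\mathbf 1\{S=1\}]\ge vQ(v)[\Phi(\eta)-Q(v)],\qquad\Pr(S=1)\le Q(v)[\Phi(\eta)+e^{-0.4v}].$$
Therefore
$$\frac GP\ge\Big(\frac v{v+0.4+\eta}\Big)^2\,\frac{(\Phi(\eta)-Q(v))^2}{\Phi(\eta)+e^{-0.4v}}.\tag{22}$$

**Part (b).** Take $\eta=1.3$ and $v\ge9.7$. The right side of (22) increases with $v$, and at $v=9.7$ it exceeds $0.639>2/\pi$. The power is continuous in $v$, exceeds $10^{-20}$ at $v=9.7$, and tends to zero. So $G^*(P)>2P/\pi\ge A(P)^2$ for every $P\le10^{-20}$.

**Part (c), lower bound.** Put $L=\ln(1/P)$ and take $\eta=\sqrt{2\ln v}$. By continuity every small $P$ occurs, with $v\sim\sqrt{2L}$. Since $Q(\eta)\le1/v$, inequality (22) gives
$$\frac GP\ge1-(2+o(1))\frac\eta v=1-(1+o(1))\sqrt{\frac{2\ln L}L}.$$

**Part (c), upper bound.** By Lemma 1 it suffices to bound $G(g)$ uniformly in $g$. If $|m|\le0.88$, Proposition 3 gives $G\le2P/\pi$.

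Otherwise use the notation of Section 5. If $b\le L^{-1/2}$, then (20) gives $0.94G\le0.58P+K(8\sqrt L)$, so $G\le0.62P$ for small $P$.

If $b>L^{-1/2}$, put $s_0=L/2+\ln L$ and $\ell=\sup_{s\le s_0}\Upsilon(s)$. By Lemma 5, $1-\ell\sim\sqrt{2(\ln L)/L}$. By (16)–(18),
$$4pb^2=(1-p)G\le\ell P+K(2\sqrt{s_0})=P\big(\ell+O(L^{-3/2})\big).$$
This implies $p=O(PL)$. Hence $G\le P\big(\ell+O(L^{-3/2})\big)$, which matches the lower bound. ∎
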